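\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Sym}{\mathbf{S}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fl}{\mathrm{Fl}}

\begin{document}

\title{Schubert varieties, $K$-orbits, and Hessenberg varieties}
\author{Claude}
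\date{Autonomous unpublished manuscript}

\begin{abstract}
Can, Precup, Shareshian, and U\u{g}urlu classified the irreducible Hessenberg varieties of a semisimple operator with two eigenvalues. We give a short proof of their theorem by showing that each of these varieties is swept out from a single Schubert variety by the centralizer $K$ of the operator. The argument uses neither the classification of $K$-orbits nor their closure order. We also recover the dimensions and cohomology classes of these varieties.
\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Hessenberg varieties, Schubert varieties, $K$-orbits, lattice paths

\smallskip
\noindent\textbf{MSC.} 14M15, 14M27, 05A05

\tableofcontents

\section{Introduction}

Let $p\geq q\geq 1$ be integers, let $n=p+q$, and fix a decomposition $\C^n=Y\oplus Z$ with $\dim Y=p$ and $\dim Z=q$. Let $\x_{p,q}$ be a semisimple operator whose eigenspaces are $Y$ and $Z$. Its centralizer in $GL_n(\C)$ is $K=GL(Y)\times GL(Z)$. This group acts on the variety $\B$ of full flags
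\[
V_\bullet=(0=V_0\subset V_1\subset\cdots\subset V_n=\C^n).
\]

Write $[n]=\{1,\dots,n\}$. Integers $m_1\leq\cdots\leq m_n\leq n$ with $m_i\geq i$ form a \emph{Hessenberg vector} $\m$ of length $n$. Together with an operator $\x$ on $\C^n$, such a vector determines the \emph{Hessenberg variety}~\cite{DPS}
\[
\Hess(\x,\m):=\{V_\bullet\in\B\mid \x V_i\subseteq V_{m_i}\text{ for all }i\in[n]\}.
\]
In~\cite{CPSU}, Can, Precup, Shareshian, and U\u{g}urlu settle three questions about the $K$-stable variety $\Hess(\x_{p,q},\m)$.
\begin{enumerate}[label=(\Alph*)]
\item When is it irreducible?
\item What is its dimension in that case?
\item What is its cohomology class in that case?
\end{enumerate}

Their main theorem answers Question (A). To state it, fix bases $y_1,\dots,y_p$ of $Y$ and $z_1,\dots,z_q$ of $Z$. For $w$ in the symmetric group $\Sym_q$, let $\Orb_w$ be the $K$-orbit of the flag given by the ordered basis
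\[
y_1+z_{w^{-1}(1)},\ \dots,\ y_q+z_{w^{-1}(q)},\ y_{q+1},\ \dots,\ y_p,\ z_1,\ \dots,\ z_q.
\]
This is the orbit labeled in~\cite{CPSU} by the clan $12\cdots q\,{+}\cdots{+}\,w(1)\cdots w(q)$.

\begin{THM}[{\cite[Theorems 1 and 3.10]{CPSU}; see Section~\ref{S:Irreducible} below}]\label{thm.main}
For a Hessenberg vector $\m$ of length $n$, the following are equivalent.
\begin{enumerate}
\item The variety $\Hess(\x_{p,q},\m)$ is irreducible.
\item We have $\m=(p+h_1,\dots,p+h_q,n,\dots,n)$ for some Hessenberg vector $(h_1,\dots,h_q)$ of length $q$.
\item We have $\Hess(\x_{p,q},\m)=\overline{\Orb_w}$ for some $231$-free $w\in\Sym_q$.
\end{enumerate}
The vector in \textup{(2)} and the permutation in \textup{(3)} determine each other through
\[
h_i=\max\{w^{-1}(k)\mid k\leq i\}.
\]
Every $231$-free $w$ occurs, and exactly $\frac1{q+1}\binom{2q}{q}$ orbit closures arise in this way.
\end{THM}

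The proof in~\cite{CPSU} begins with the classification of all $K$-orbits by clans~\cite{MO,Yamamoto} and with Wyser's description of their closure order~\cite{Wyser}. It lists the orbits contained in $\Hess(\x_{p,q},\m)$ and compares their rank statistics to decide when there is a unique maximal one. Our purpose is to give a proof that needs none of this. Beyond linear algebra, we use only the first properties of irreducible varieties and of orbits of algebraic groups. The idea can be seen in the smallest nontrivial case.

\begin{example}
Let $p=q=2$ and $\m=(3,4,4,4)$. If $V_1$ is spanned by $y+z$ with $y\in Y$ and $z\in Z$, then the Hessenberg condition says that $y,z\in V_3$. Since $V_3$ meets both $Y$ and $Z$ nontrivially, this holds exactly when some plane spanned by a line of $Y$ and a line of $Z$ lies between $V_1$ and $V_3$. This remains true when $y$ or $z$ is zero. The group $K$ is transitive on such planes, so
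\[
\Hess(\x_{2,2},\m)=K\cdot\{V_\bullet\mid V_1\subseteq\langle y_1,z_1\rangle\subseteq V_3\}.
\]
The set in braces is a Schubert variety and $K$ is connected. Hence $\Hess(\x_{2,2},\m)$ is irreducible.
\end{example}

In general we replace the plane by a full flag $E_\bullet$, obtained by shuffling the bases of $Y$ and $Z$ along a lattice path determined by $\m$.

\begin{THM}[See Lemma~\ref{lem.schubert} and Theorem~\ref{thm.sweep} below]\label{thm.sweep.intro}
If $\m$ satisfies condition \textup{(2)} of Theorem~\ref{thm.main}, then $\Hess(\x_{p,q},\m)=K\cdot\Omega$, where $\Omega$ is a single Schubert variety with respect to $E_\bullet$.
\end{THM}

Once irreducibility is known, the dense orbit can be located in any nonempty open subset. We use one on which the Hessenberg conditions are linear. The same open subset answers Question (B).

\begin{COR}[{\cite[Corollary 2]{CPSU}; see Section~\ref{S:Irreducible} below}]\label{cor.dim}
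Every irreducible $\Hess(\x_{p,q},\m)$ has dimension $\sum_{i=1}^n(m_i-i)$.
\end{COR}

Several earlier ideas enter the argument. Our proof that (1) implies (2) is a direct version of~\cite[Lemma 3.3 and Corollary 3.7]{CPSU}, and it uses the same two coordinate flags. Building $K$-orbit closures from closed orbits by minimal parabolic subgroups goes back to Richardson and Springer~\cite{RS} and Barbasch and Evens~\cite{BE}; see also Escobar, Wyser, and Yong~\cite{EWY}. The proof of Lemma~\ref{lem.schubert} is the usual Bott--Samelson induction~\cite{Demazure}, written with subspaces as in Magyar~\cite{Magyar}. Our contribution is Theorem~\ref{thm.sweep}, which obtains a description of this kind directly from the Hessenberg conditions. In related work, Insko and Precup~\cite{IP} show that for $\m=(2,3,\dots,n,n)$ each component of a semisimple Hessenberg variety is swept out by the centralizer from the closure of a Hessenberg--Schubert cell. Goldin and Precup~\cite{GP} find the components of $\Hess(\x_{n-1,1},\m)$ for every $\m$.

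Section~\ref{S:Notation} fixes notation. Theorems~\ref{thm.main} and~\ref{thm.sweep.intro} and Corollary~\ref{cor.dim} are proved in Section~\ref{S:Irreducible}. Section~\ref{S:Classes}, which is not needed for those proofs, deduces the answer to Question (C) from an identity of Anderson and Tymoczko~\cite{AT}.

\section{Notation and preliminaries}\label{S:Notation}

\subsection{Hessenberg varieties}
Adding a scalar to an operator, or multiplying it by a nonzero scalar, does not change its Hessenberg varieties. We therefore take $\x=\x_{p,q}$ to be the projection onto $Z$ along $Y$, so that $1-\x$ is the projection onto $Y$. We write $X:=\Hess(\x,\m)$. For $V_\bullet\in X$, both $\x V_i$ and $(1-\x)V_i$ lie in $V_{m_i}$.

Since $\m$ is weakly increasing and bounded by $n$, condition (2) of Theorem~\ref{thm.main} is equivalent to
\begin{equation}\label{eqn.cond}
m_i\geq p+i\quad\text{for all }i\in[q].
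\end{equation}

\subsection{$K$-orbits in an open set of flags}
Let $\Fl(Y)$ and $\Fl(Z)$ be the flag varieties of $Y$ and $Z$. Their standard flags are $Y_a=\langle y_1,\dots,y_a\rangle$ and $Z_b=\langle z_1,\dots,z_b\rangle$. Consider the open set
\[
U:=\{V_\bullet\in\B\mid V_p\cap Z=0\}.
\]
There is a $K$-equivariant isomorphism $\Fl(Y)\times\Fl(Z)\times\Hom(Y,Z)\to U$ sending $(Y'_\bullet,Z'_\bullet,f)$ to the flag
\begin{equation}\label{eqn.chart}
V_a=\{y+f(y)\mid y\in Y'_a\}\quad(a\leq p),\qquad V_{p+b}=V_p\oplus Z'_b\quad(b\leq q).
\end{equation}
The inverse recovers $f$ from its graph $V_p$ and sets $Y'_a=(1-\x)V_a$ and $Z'_b=V_{p+b}\cap Z$.

In these coordinates $\Orb_w$ is the orbit of $(Y_\bullet,Z_\bullet,f_w)$, where $f_w(y_i)=z_{w^{-1}(i)}$ for $i\leq q$ and $f_w(y_i)=0$ for $i>q$. Every $V_\bullet\in\Orb_w$ satisfies
\[
\dim(\x V_i\cap V_{p+b})=|\{k\leq i\mid w^{-1}(k)\leq b\}|\qquad(i,b\in[q]).
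\]
These numbers determine $w$. Thus the orbits $\Orb_w$ are distinct, and so are their closures.

\subsection{Pattern avoidance}
A permutation $\sigma$ is \emph{$312$-free} if there are no $j<i<k$ with $\sigma(i)<\sigma(k)<\sigma(j)$. A permutation $w$ is \emph{$231$-free} if $w^{-1}$ is $312$-free. Hessenberg vectors of length $q$ encode Dyck paths, so there are $\frac1{q+1}\binom{2q}q$ of them. We recall a standard bijection (compare~\cite{Haiman}).

\begin{lemma}\label{lem.catalan}
For $\sigma\in\Sym_q$, put $h_i=\max\{\sigma(1),\dots,\sigma(i)\}$. Then $\sigma$ is $312$-free if and only if
\begin{equation}\label{eqn.greedy}
\sigma(i)=\max\big([h_i]\setminus\{\sigma(1),\dots,\sigma(i-1)\}\big)\quad\text{for all }i\in[q].
\end{equation}
The map $\sigma\mapsto(h_1,\dots,h_q)$ is a bijection from the $312$-free permutations in $\Sym_q$ to the Hessenberg vectors of length $q$.
\end{lemma}

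\begin{proof}
Equation~\eqref{eqn.greedy} fails at $i$ exactly when $\sigma(i)<\sigma(k)<h_i$ for some $k>i$, that is, when $i$ is the middle position of a $312$ pattern. The running maxima of any permutation form a Hessenberg vector. Conversely, given a Hessenberg vector, the recursion~\eqref{eqn.greedy} defines a unique permutation because $h_i\geq i$. Its first $i$ values lie in $[h_i]$ and include $h_i$, so its running maxima are the $h_i$.
\end{proof}

\section{Irreducibility of $\Hess(\x_{p,q},\m)$}\label{S:Irreducible}

We first show that~\eqref{eqn.cond} is necessary.

\begin{proposition}\label{prop.necessary}
If $X$ is irreducible, then \eqref{eqn.cond} holds.
\end{proposition}

\begin{proof}
The flags given by the ordered bases $y_1,\dots,y_p,z_1,\dots,z_q$ and $z_1,\dots,z_q,y_1,\dots,y_p$ lie in $X$. The first satisfies the open condition $V_p\cap Z=0$, and the second satisfies the open condition $V_q\cap Y=0$. By irreducibility, some $V_\bullet\in X$ satisfies both.

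Let $i\in[q]$. Since $V_i\cap Y=0$, the subspace $\x V_i\subseteq Z\cap V_{m_i}$ has dimension $i$. It meets $V_p$ trivially, so $m_i>p$. Hence $V_{m_i}\supseteq V_p\oplus\x V_i$, and $m_i\geq p+i$.
\end{proof}

For the converse we need a family of Schubert varieties. A \emph{path} is a lattice path from $(0,0)$ to $(p,q)$ with unit steps east and north, regarded as a set of $n+1$ lattice points. Given a flag $E_\bullet\in\B$ and a path $\pi$, set
\[
\Omega_\pi:=\{V_\bullet\in\B\mid V_a\subseteq E_{a+b}\subseteq V_{p+b}\text{ for all }(a,b)\in\pi\}.
\]
This set is closed and is preserved by the Borel subgroup fixing $E_\bullet$, so the next lemma says that it is a Schubert variety.

\begin{lemma}\label{lem.schubert}
The variety $\Omega_\pi$ is irreducible.
\end{lemma}

\begin{proof}
We induct on the area below $\pi$. If the area is zero, then $\pi$ consists of the points $(a,0)$ and $(p,b)$, and $\Omega_\pi=\{E_\bullet\}$.

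Otherwise $\pi$ has consecutive points $(a,b-1)$, $(a,b)$, $(a+1,b)$. Replacing the middle one by $(a+1,b-1)$ gives a path $\pi'$ of smaller area. Put $d=a+b$, and let $P\subseteq GL_n(\C)$ be the parabolic subgroup fixing every $E_j$ with $j\neq d$. Since $P$ is connected, it suffices to prove that $\Omega_\pi=P\cdot\Omega_{\pi'}$.

The conditions at $(a,b-1)$ and $(a+1,b)$, which are common to both paths, are
\begin{equation}\label{eqn.neighbors}
V_a\subseteq E_{d-1}\subseteq V_{p+b-1}\qquad\text{and}\qquad V_{a+1}\subseteq E_{d+1}\subseteq V_{p+b}.
\end{equation}
They imply the condition $V_a\subseteq E_d\subseteq V_{p+b}$ at $(a,b)$. So $\Omega_\pi$ is defined by the conditions common to $\pi$ and $\pi'$, none of which involves $E_d$. It therefore contains $P\cdot\Omega_{\pi'}$.

Conversely, let $V_\bullet\in\Omega_\pi$. From~\eqref{eqn.neighbors} and $a+1\leq p\leq p+b-1$ we get
\[
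E_{d-1}+V_{a+1}\subseteq E_{d+1}\cap V_{p+b-1}.
\]
The left side has dimension at most $d$ because $V_a\subseteq E_{d-1}$. The right side has dimension at least $d$ because $E_{d+1}\subseteq V_{p+b}$. Choose a $d$-dimensional subspace $D$ between them, and choose $g\in P$ with $gD=E_d$. Then $gV_{a+1}\subseteq E_d\subseteq gV_{p+b-1}$, so $gV_\bullet\in\Omega_{\pi'}$.
\end{proof}

Now suppose that~\eqref{eqn.cond} holds. Put $h_0=0$ and $h_i=m_i-p$ for $i\in[p]$, so that
\begin{equation}\label{eqn.h}
\min(i,q)\leq h_i\leq q.
\end{equation}
Since $m_i=n$ for $i>p$, the variety $X$ is defined by $\x V_i\subseteq V_{p+h_i}$ for $i\in[p]$. Let $\pi$ be the path whose $i$th east step is at height $h_i$. Then $\pi$ contains each point $(i,h_i)$, and every $(a,b)\in\pi$ satisfies $h_a\leq b$. Define the flag $E_\bullet$ by
\[
E_{a+b}:=Y_a\oplus Z_b\qquad\text{for }(a,b)\in\pi.
\]

\begin{theorem}\label{thm.sweep}
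If \eqref{eqn.cond} holds, then $X=K\cdot\Omega_\pi$. In particular, $X$ is irreducible.
\end{theorem}

\begin{proof}
Each $E_j$ is $\x$-stable. So for $V_\bullet\in\Omega_\pi$ and $i\in[p]$, the condition at $(i,h_i)$ gives $\x V_i\subseteq E_{i+h_i}\subseteq V_{p+h_i}$. Thus $\Omega_\pi\subseteq X$, and hence $K\cdot\Omega_\pi\subseteq X$.

Conversely, let $V_\bullet\in X$. We construct flags $Y'_\bullet\in\Fl(Y)$ and $Z'_\bullet\in\Fl(Z)$ such that
\begin{equation}\label{eqn.between}
(1-\x)V_a\subseteq Y'_a\subseteq V_{p+b}\quad\text{and}\quad
\x V_a\subseteq Z'_b\subseteq V_{p+b}\qquad\text{whenever }h_a\leq b.
\end{equation}

Build $Y'_\bullet$ upward from $Y'_0=0$. Given $Y'_{a-1}$, we have
\[
Y'_{a-1}+(1-\x)V_a\subseteq Y\cap V_{p+h_a}.
\]
The left side has dimension at most $a$ because $(1-\x)V_{a-1}\subseteq Y'_{a-1}$. The right side has dimension at least $p+h_a-q$, which is at least $a$ by~\eqref{eqn.h} and $p\geq q$. Let $Y'_a$ be any $a$-dimensional subspace between them.

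Build $Z'_\bullet$ downward from $Z'_q=Z$. Given $Z'_{b+1}$ with $0\leq b<q$, let $a$ be the largest index with $h_a\leq b$. Then $a\leq b$ by~\eqref{eqn.h}, and
\[
\x V_a\subseteq Z'_{b+1}\cap V_{p+b}.
\]
The left side has dimension at most $b$. The right side has dimension at least $b$ because $Z'_{b+1}\subseteq V_{p+b+1}$. Let $Z'_b$ be any $b$-dimensional subspace between them.

This establishes~\eqref{eqn.between}. For every $(a,b)\in\pi$ it follows that
\[
V_a\subseteq(1-\x)V_a\oplus\x V_a\subseteq Y'_a\oplus Z'_b\subseteq V_{p+b}.
\]
If $g\in K$ carries $(Y'_\bullet,Z'_\bullet)$ to $(Y_\bullet,Z_\bullet)$, then $gV_\bullet\in\Omega_\pi$. So $X$ is the image of $K\times\Omega_\pi$, which is irreducible by Lemma~\ref{lem.schubert}.
\end{proof}

It remains to identify the dense orbit.

\begin{proposition}\label{prop.orbit}
Assume \eqref{eqn.cond}. Let $\sigma$ correspond to $(h_1,\dots,h_q)$ under Lemma~\ref{lem.catalan}, and let $w=\sigma^{-1}$. Then $X=\overline{\Orb_w}$.
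\end{proposition}

\begin{proof}
In the coordinates~\eqref{eqn.chart} we have $\x V_i=f(Y'_i)$ and $V_{p+b}\cap Z=Z'_b$, so
\begin{equation}\label{eqn.bundle}
X\cap U=\{(Y'_\bullet,Z'_\bullet,f)\mid f(Y'_i)\subseteq Z'_{h_i}\text{ for all }i\in[p]\}.
\end{equation}
This nonempty open set is dense in $X$ by Theorem~\ref{thm.sweep}. It is a vector bundle over $\Fl(Y)\times\Fl(Z)$, and $K$ is transitive on the base. The fiber $L$ over $(Y_\bullet,Z_\bullet)$ contains $f_w$ and is spanned by the matrix units $e_{bi}\colon y_i\mapsto z_b$ with $b\leq h_i$. It therefore suffices to show that the orbit of $f_w$ under the stabilizer of $(Y_\bullet,Z_\bullet)$ in $K$ is dense in $L$.

The tangent space to this orbit at $f_w$ contains $f_w\alpha$ and $\beta f_w$ for all upper triangular $\alpha\in\End(Y)$ and $\beta\in\End(Z)$. Let $b\leq h_i$.
\begin{itemize}
\item If $w(b)\leq i$, then $e_{bi}=f_w\alpha$ for the upper triangular matrix unit $\alpha\colon y_i\mapsto y_{w(b)}$.
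\item If $w(b)>i$, then $i<q$ and $b\notin\{\sigma(1),\dots,\sigma(i)\}$, so $b<\sigma(i)$ by~\eqref{eqn.greedy}. Hence $e_{bi}=\beta f_w$ for the upper triangular matrix unit $\beta\colon z_{\sigma(i)}\mapsto z_b$.
\end{itemize}
The tangent space is thus all of $L$, and the orbit is open in $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Proposition~\ref{prop.necessary} gives (1)$\Rightarrow$(2), and Proposition~\ref{prop.orbit} gives (2)$\Rightarrow$(3). Since $K$ is connected, (3)$\Rightarrow$(1). The closures $\overline{\Orb_w}$ are distinct, so the permutation in (3) is the one in Proposition~\ref{prop.orbit}. The remaining assertions now follow from Lemma~\ref{lem.catalan}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.dim}]
The dense open set~\eqref{eqn.bundle} has dimension
\[
\binom p2+\binom q2+\sum_{i=1}^p h_i=\sum_{i=1}^p(p+h_i-i)+\sum_{i=p+1}^n(n-i)=\sum_{i=1}^n(m_i-i).\qedhere
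\]
\end{proof}

\section{Cohomology classes}\label{S:Classes}

We close by recovering~\cite[Theorems 3 and 4]{CPSU}, which are obtained there from the weak order on clans and a theorem of Brion. Regard $\Sym_q$ as the subgroup of $\Sym_n$ fixing all $i>q$. Let $y_0$ and $w_0$ be the longest elements of $\Sym_q$ and $\Sym_n$, let $s_i=(i,i+1)$, and let $\ell$ denote length. Put $t_i=-c_1(V_i/V_{i-1})\in H^*(\B;\mathbb Z)$. The Schubert polynomial $\Sch_u=\Sch_u(t_1,\dots,t_n)$ then represents the class of $\overline{Bw_0uB/B}$, where $B$ is the group of invertible upper triangular matrices.

We use the stable range formula of Anderson and Tymoczko~\cite[Section 5]{AT}. It states that if $\delta\in\Sym_q$ with $2q\leq n$, and if the numbers $\lambda_i=|\{j>i\mid\delta(j)<\delta(i)\}|$ are weakly decreasing, then
\begin{equation}\label{eqn.AT}
\prod_{i=1}^q\prod_{k=1}^{\lambda_i}(t_i-t_{n+1-k})=\sum_{\substack{\delta=v^{-1}u\\ \ell(\delta)=\ell(u)+\ell(v)}}\Sch_{uw_0vw_0}\qquad\text{in }H^*(\B;\mathbb Z).
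\end{equation}

\begin{proposition}\label{prop.class}
If $X=\overline{\Orb_w}$ is as in Theorem~\ref{thm.main}, then
\[
[X]=\prod_{i=1}^n\prod_{j>m_i}(t_i-t_j)=\sum_{(u,v)}\Sch_{u^{-1}w_0vw_0},
\]
where $(u,v)\in\Sym_q\times\Sym_q$ ranges over the factorizations $wy_0=uv$ with $\ell(wy_0)=\ell(u)+\ell(v)$.
\end{proposition}

\begin{proof}
Let $N$ be the vector bundle on $\B$ whose fiber at $V_\bullet$ is the quotient of $\End(\C^n)$ by $\{\xi\mid\xi V_i\subseteq V_{m_i}\text{ for all }i\}$. It is filtered with quotients $\Hom(V_i/V_{i-1},V_j/V_{j-1})$ for $j>m_i$, so its top Chern class is the displayed product. By Corollary~\ref{cor.dim}, its rank is the codimension of $X$.

The operator $\x$ defines a section of $N$ whose zero scheme is supported on the irreducible variety $X$. Over $U$ this scheme is defined by the vanishing of the maps $Y'_i\to Z/Z'_{h_i}$ induced by $f$, so it is the vector bundle~\eqref{eqn.bundle}. It is therefore generically reduced, and $[X]$ is the top Chern class of $N$ by~\cite[Proposition 14.1]{Fulton}.

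By~\eqref{eqn.greedy}, the values of $\sigma=w^{-1}$ that follow $\sigma(i)$ and exceed it are exactly those exceeding $h_i$. So $\delta=y_0\sigma=(wy_0)^{-1}$ has $\lambda_i=q-h_i=n-m_i$. Apply~\eqref{eqn.AT} and replace $u$ by $u^{-1}$.
\end{proof}

\begin{remark}
In~\cite[Theorem 3]{CPSU} the sum is indexed by the inverse permutations $uw_0v^{-1}w_0$. With the conventions fixed here, the indices must be taken as in Proposition~\ref{prop.class}. For example, if $p=q=3$ and $w=213$, then
\[
[X]=(t_1-t_6)(t_2-t_6)=\Sch_{s_1s_2}+\Sch_{s_2s_5}+\Sch_{s_4s_5}.
\]
\end{remark}

\begin{corollary}
If $X$ is irreducible and $i\in[n-1]$, then every coefficient of $\Sch_{s_i}\cdot[X]$ in the Schubert basis is $0$ or $1$.
\end{corollary}

\begin{proof}
Each index $\rho=u^{-1}w_0vw_0$ in Proposition~\ref{prop.class} preserves the two blocks $[p]$ and $[n]\setminus[p]$. Its restrictions to them record $u$ and $v$. Since $uv=wy_0$, either restriction determines the pair $(u,v)$. By Monk's formula~\cite{Monk}, $\Sch_{s_i}\Sch_\rho$ is the sum of $\Sch_{\rho\tau}$ over the transpositions $\tau=(j,k)$ with $j\leq i<k$ and $\ell(\rho\tau)=\ell(\rho)+1$.

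Suppose $\rho\tau=\rho'\tau'$ for two such terms. If $j$ and $k$ lie in different blocks, then they are the only points that $\rho\tau$ moves out of their blocks, so $\tau'=\tau$. Otherwise $\tau$ and $\tau'$ are both supported in the block containing $i$ and $i+1$, so $\rho$ and $\rho'$ agree on the other block. In both cases $(\rho,\tau)=(\rho',\tau')$.
\end{proof}

\end{document}
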